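\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\one}{\mathbf{1}}
\def\real{{\mathbb R}}

\begin{document}

\title{A Short Proof that\\
Probabilistic Min(Max) Polynomial Bellman Equations\\
Can Be Solved Approximately in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Etessami, Stewart and
Yannakakis: the least fixed point of a system of probabilistic max (or min)
polynomial equations can be approximated within $\epsilon$, on a Turing
machine, in time polynomial in the size of the system and in
$\log(1/\epsilon)$. These fixed points are the optimal extinction
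probabilities of branching Markov decision processes.

The algorithm is a variant of their generalized Newton's method. The analysis
is different: a scaling identity shows that every Newton step certifies its
own error. We use only Tarski's fixed point theorem, Cramer's rule, and the
polynomial time solvability of linear programs. We need no spectral theory,
no optimal policies, and no separate algorithm for finding the variables of
value~$1$. We also give a short proof that $\epsilon$-optimal policies can be
computed in polynomial time.
\end{abstract}

\section{Introduction}

The optimal reachability probabilities of a finite Markov decision process
(MDP) satisfy max-linear or min-linear Bellman equations, which one linear
program (LP) suffices to solve \cite{Puterman94}. A {\em branching MDP} has
infinitely many states. It describes a population of objects of finitely many
types, each of which is replaced in every generation by a random multiset of
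offspring, drawn from a distribution that a controller selects. The controller
tries to maximize, or to minimize, the probability of extinction. The Bellman
equations $x=P(x)$ are now nonlinear: each $P_i$ is a maximum, or each is a
minimum, of polynomials with nonnegative coefficients of sum at most~$1$. Such
a system is called a {\bf maxPPS} or a {\bf minPPS}, and its least fixed point
(LFP) $q^*$ is the vector of optimal extinction probabilities. The same
equations govern termination of 1-exit recursive MDPs \cite{EY15}.

The vector $q^*$ can be irrational, and comparing one of its coordinates with
$1/2$ is PosSLP-hard even without a controller \cite{EY09}. Etessami, Stewart
and Yannakakis \cite{ESYmdp} proved that $q^*$ can nevertheless be
approximated within $2^{-m}$ in time polynomial in $m$ and in the encoding
size $|P|$. Their algorithm is a generalized Newton's method that solves one
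LP per iteration. Its analysis rests on three substantial earlier results: the
P-time algorithms of \cite{EY15} that find the variables with $q^*_i=1$; the
existence of optimal policies, also from \cite{EY15}; and the analysis in
\cite{ESYbp} of Newton's method without a controller, which includes spectral
bounds on Jacobians and a lower bound on $1-q^*_i$. For minPPSs it needs a
policy improvement argument as well.

In this paper we prove the same theorem (Theorem~\ref{thm:main}) without
appealing to any of these results. We work with the {\em survival}
probabilities $u=\one-q^*$. A Newton step turns an upper bound $y$ on $u$ into
a better upper bound $z$. The main observation is that
\[
y\le(1+\beta)z \qquad\mbox{implies}\qquad (1-\beta^2)z\le u\le z .
\]
So either the step shrinks some coordinate by a constant factor, or the
iteration has begun to converge quadratically. A coordinate cannot shrink for
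long: every nonzero $u_i$ is at least $2^{-4|P|}$, and a variable that falls
below this threshold can be set to $0$ and deleted. We obtain the threshold by
looking at a vertex of one polyhedron. The variables with $q^*_i=1$ are thus
found along the way.

We also reprove the second result of \cite{ESYmdp}, that an $\epsilon$-optimal
policy can be computed in P-time. The original proof estimates the norms of
certain inverse matrices. We simply fix the controller's choices one at a time.

For a system with $n$ variables our algorithm solves $O(n^2|P|+n\log m)$ LPs,
whereas that of \cite{ESYmdp} solves $m+2+4|P|$ after its preprocessing. The
Appendix, on which nothing else depends, shows that this iteration count also
follows quickly from our lemmas.

\medskip

\noindent {\bf Related work:}
The closest work is \cite{ESYmdp}, whose proof is the only earlier one we know
of. We take from it the normal form, the linearization, the use of an LP for
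each step, and the rounding of iterates. Newton's method for monotone
polynomial systems was introduced in \cite{EY09} and analyzed in
\cite{EKL10,ESYbp}, and versions with min and max appear in \cite{EGKS08}.
Measuring errors relative to $\one-q^*$, and the bound $2^{-4|P|}$, are due to
\cite{ESYbp}. Our proof of that bound is different. It uses inequalities
similar to those with which \cite{EY09,EY15} decide whether $q^*_i=1$.

Esparza, Gaiser and Kiefer \cite{EGK10} already obtained upper bounds on
$q^*$, for systems without max or min, by moving a Newton iterate towards
$\one$. Lemma~\ref{lem:cert} is a quantitative form of that idea. The extremal
ratio argument in Lemma~\ref{lem:compare} is classical for monotone operators
\cite{Kras64}. Fixing one choice at a time is a standard self-reduction, which
\cite{ESYmdp} applies to the variables with $q^*_i=1$. Finally, fixed points
of $\ell_\infty$-contractions have recently been shown to be approximable in
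P-time (see \cite{Fearnley26}). The maps $P$ are not contractions in general,
and we do not use that result.

\section{Definitions and Background}

Inequalities between vectors, and maxima and minima of vectors, are taken
coordinatewise. In particular, $x<y$ means that $x_i<y_i$ for every $i$.

\begin{definition}
A polynomial is {\bf probabilistic} if its coefficients are nonnegative
rationals whose sum is at most $1$. A {\bf maxPPS} ({\bf minPPS}) is a system
$x=P(x)$ of $n$ equations in $n$ variables in which every $P_i$ is the maximum
(minimum) of finitely many probabilistic polynomials. A {\bf max/minPPS} is a
system of either kind.
\end{definition}

A system is given by its nonzero terms, with coefficients and exponents in
binary, and $|P|$ is the length of this encoding. If $D$ is the product of the
denominators of all the coefficients, then $2^nD\le 2^{|P|}$.

We use two standard theorems. First, an LP with rational data that has an
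optimum can be solved exactly in P-time \cite{Schrijver86}. Second, by
Tarski's theorem \cite{Tarski55}, a monotone map $G:[0,1]^n\to[0,1]^n$ has a
least fixed point, which lies below every $x$ with $G(x)\le x$, and a greatest
fixed point, which lies above every $x$ with $x\le G(x)$. The map $P$ is
monotone, and $q^*$ denotes its least fixed point.

\begin{definition}
A max/minPPS is in {\bf simple normal form (SNF)} if each $P_i$ is linear
({\tt Form L}), a product $x_jx_k$ ({\tt Form Q}), or the maximum,
respectively minimum, of two variables $x_j,x_k$ ({\tt Form M}). We allow
$j=k$.
\end{definition}

Any system can be put in SNF in P-time by naming subexpressions with new
variables, using repeated squaring for powers. The new variables are defined
acyclically, as monotone functions of the old ones. Hence the fixed points of
the two systems correspond in an order preserving way, and the old LFP is a
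projection of the new one. {\em From now on all systems are in SNF.}

We pass to the survival probabilities. Put
\[
F(z):=\one-P(\one-z),\qquad u:=\one-q^* .
\]
Then $F$ is a monotone map of $[0,1]^n$ to itself, and $u$ is its {\em greatest}
fixed point. Its rows have the following forms.
\begin{itemize}
\item {\tt Form L}: $F_i(z)=b_i+\sum_j a_{ij}z_j$, where $a_{ij}\ge0$ is the
coefficient of $x_j$ in $P_i$ and $b_i=1-P_i(\one)\ge0$.
\item {\tt Form Q}: $F_i(z)=z_j+z_k-z_jz_k$.
\item {\tt Form M}: $F_i(z)=\min\{z_j,z_k\}$ for a maxPPS, and
$F_i(z)=\max\{z_j,z_k\}$ for a minPPS.
\end{itemize}
Call $z\in[0,1]^n$ a {\bf subsolution} if $z\le F(z)$. By Tarski's theorem,
{\em every subsolution lies below $u$}. For $z\in[0,1]^n$ and $t\in[0,1]$,
inspection of the three forms gives
\begin{equation}\label{eq:scale}
F(tz)\ge tF(z),\qquad\mbox{and in form Q}\qquad
F_i(tz)=tF_i(z)+t(1-t)z_jz_k .
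\end{equation}

To {\bf delete} a variable with $u_i\in\{0,1\}$ is to drop row $i$ and
substitute the value $u_i$ for $z_i$ in the other rows. The result is a system
in SNF of the same kind, whose coefficients are still multiples of $1/D$.

\begin{lemma}\label{lem:delete}
(i) Deleting a variable does not change the other coordinates of $u$.\\
(ii) The variables with $u_i=1$ can be found in P-time.
\end{lemma}
\begin{proof}
(i) The other coordinates of $u$ form a fixed point of the smaller system, so
they lie below its greatest fixed point $u'$. By monotonicity, $u'$ extended
by $u_i$ is then a subsolution of $F$, which gives the reverse inequality.

(ii) The support of $P(x)$ depends only on the support of $x$. So the supports
of the increasing sequence $0,P(0),P^2(0),\ldots$ can be computed by Boolean
evaluation, and after $n$ steps they stabilize at a set $S$. Its indicator
vector satisfies $P(\one_S)\le\one_S$. Thus $P^n(0)\le q^*\le\one_S$, and
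$q^*_i=0$ exactly when $i\notin S$.
\end{proof}

\section{Approximating the LFP using linear programming}

Section~\ref{sec:lin} defines the linearization and shows how a Newton step
bounds its own error. Section~\ref{sec:gap} shows that the nonzero coordinates
of $u$ are not too small. Section~\ref{sec:step} computes the step by linear
programming, and Section~\ref{sec:alg} assembles the algorithm.

\subsection{Linearizations and an error bound}\label{sec:lin}

\begin{definition}
The {\bf linearization} $F^y$ of $F$ at $y\in[0,1]^n$ agrees with $F$ in the
rows of form L and M. In a row of form Q it is
\[
F^y_i(z):=F_i(z)+(y_j-z_j)(y_k-z_k)=(1-y_k)z_j+(1-y_j)z_k+y_jy_k .
\]
\end{definition}

The second expression shows that $F^y$ is monotone on $\real^n$ and maps
nonnegative vectors to nonnegative vectors. The first shows that
\begin{equation}\label{eq:mono}
F(z)\le F^{y'}(z)\le F^y(z)\qquad\mbox{whenever }\ 0\le z\le y'\le y\le\one .
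\end{equation}

The next lemma is the heart of the proof. The error made by linearizing and
the slack gained by scaling down are both controlled by $z_jz_k$, so the one
can pay for the other.

\begin{lemma}\label{lem:cert}
Let $0\le z\le y\le\one$ and $z\le F^y(z)$. If $y\le(1+\beta)z$ with
$0\le\beta\le1$, then $(1-\beta^2)z\le u$.
\end{lemma}
\begin{proof}
Let $t=1-\beta^2$. In a row of form Q we have
$z_i\le F^y_i(z)\le F_i(z)+\beta^2z_jz_k$, so by (\ref{eq:scale}),
\[
tz_i\le tF_i(z)+t(1-t)z_jz_k=F_i(tz).
\]
In the other rows, $tz_i\le tF_i(z)\le F_i(tz)$. So $tz$ is a subsolution.
\end{proof}

\subsection{A lower bound on nonzero survival probabilities}\label{sec:gap}

\begin{lemma}\label{lem:gap}
Let $\gamma:=2^{-4|P|}$. For every $i$, either $u_i=0$ or $u_i\ge\gamma$.
\end{lemma}
\begin{proof}
Delete the variables with $u_i=0$, so that $u>0$. This creates no new
denominators. Consider the polyhedron of all $v\ge\one$ that satisfy
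\[
\begin{array}{ll}
v_i\le\sum_j a_{ij}v_j & \mbox{for each row of form L with $b_i=0$,}\\[2pt]
v_i\le v_j+v_k-1 & \mbox{for each row of form Q,}\\[2pt]
v_i\le v_j & \mbox{for each row of form M and each of its arguments $j$ with
$u_j\ge u_i$.}
\end{array}
\]
In the last line, both arguments of a min qualify, and at least one argument
of a max does. The polyhedron contains every large enough multiple of $u$, and
it lies in the positive orthant, so it has a vertex $v$.

Multiply each inequality of form L by the product $D_i$ of the denominators in
its row. All the constraints now have integer entries. The absolute values of
these, constant term included, sum to at most $2D_i$ for form L and to at most
$4$ otherwise. A determinant is bounded by the product of the $\ell_1$-norms
of its rows, so by Cramer's rule every coordinate of $v$ is at most
$4^nD\le\Delta:=2^{2|P|}$.

Put $z=v/\Delta^2$, so that $\gamma\le z_i\le1/\Delta$ for all $i$. We claim
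that $z$ is a subsolution, which proves the lemma. In a row of form Q,
\[
z_i\le z_j+z_k-1/\Delta^2\le z_j+z_k-z_jz_k .
\]
In a row of form L with $b_i>0$, we have $z_i\le1/D_i\le b_i$. In the
remaining rows, $z_i\le F_i(z)$ is immediate from the constraints on $v$.
\end{proof}

\subsection{One iteration, for maxPPSs and for minPPSs}\label{sec:step}

\begin{definition}\label{def:I}
For $y\in[0,1]^n$, let $I(y)$ be the optimal solution $z$ of the following
program.
\[
\begin{array}{llll}
\mbox{For a maxPPS:} & \mbox{Maximize } \sum_i z_i & \mbox{subject to }\
z\le F^y(z), & 0\le z\le y.\\[3pt]
\mbox{For a minPPS:} & \mbox{Minimize } \sum_i z_i & \mbox{subject to }\
z\ge F^y(z), & 0\le z.
\end{array}
\]
\end{definition}

Both programs are LPs, because a constraint $z_i\le\min\{z_j,z_k\}$ or
$z_i\ge\max\{z_j,z_k\}$ is a pair of linear inequalities. Both objectives are
bounded. Since $F^y$ is monotone, the first feasible region is closed under
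max and the second under min. So if the LP is feasible, then $I(y)$ is its
{\em greatest} feasible point for a maxPPS, and its {\em least} feasible point
for a minPPS.

For minPPSs we must check that this least point is still an upper bound on $u$.

\begin{lemma}\label{lem:compare}
Consider a minPPS with $u<\one$, and let $u\le y\le\one$ with $y>0$. If
$z\ge0$ and $z\ge F^y(z)$, then $z\ge u$.
\end{lemma}
\begin{proof}
For each $i$ choose an affine function $\ell_i(w)=c_i+\sum_jc_{ij}w_j$ with
nonnegative coefficients, such that $\ell_i\le F^y_i$ and $\ell_i(u)\ge u_i$.
In forms L and Q take $F^y_i$ itself, using (\ref{eq:mono}). In form M take
$\ell_i(w)=w_j$ for an argument $j$ with $u_j=u_i$.

Suppose $z\not\ge u$. Let $t\in[0,1)$ be the largest number with $tu\le z$.
The set $T=\{i: z_i=tu_i\}$ contains an index with $u_i>0$. For $i\in T$ we
have $\ell_i(z)\le z_i=tu_i\le t\ell_i(u)$, that is,
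\[
(1-t)c_i+\sum_jc_{ij}(z_j-tu_j)\le0 .
\]
All the terms are nonnegative, so $c_i=0$ and $\ell_i$ involves only variables
in $T$. In form Q we would have $c_i=y_jy_k>0$. So row $i$ has form L or M,
and $\ell_i\le F_i$.

Obtain $w$ from $u$ by multiplying the coordinates in $T$ by $1+\delta$, where
$\delta>0$ is small enough that $w\le\one$. For $i\in T$ we get
$F_i(w)\ge\ell_i(w)=(1+\delta)\ell_i(u)\ge w_i$. For $i\notin T$ we get
$F_i(w)\ge F_i(u)=w_i$. So $w$ is a subsolution that does not lie below $u$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:step}
Consider a max/minPPS with $u<\one$. Start with $y=\one$, and repeatedly
compute $z=I(y)$ and replace $y$ by any $y'>0$ with $z\le y'\le y$. Then in
every iteration $z$ is defined, and
\[
u\le z\le y\qquad\mbox{and}\qquad z\le F^y(z).
\]
\end{proposition}
\begin{proof}
By induction we may assume that $u\le y\le\one$.

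For a maxPPS, $u$ is feasible by (\ref{eq:mono}), so $u\le z$. The other two
inequalities are constraints of the LP.

For a minPPS, the LP has a feasible point below $y$. In the first iteration
this is $\one$, since $F^{\one}(\one)=F(\one)\le\one$. Later it is the
previous $z$, which stays feasible by (\ref{eq:mono}). Hence $z$ is defined
and $z\le y$. By monotonicity $F^y(z)$ is feasible too, so $z\le F^y(z)$.
Finally, $u\le z$ by Lemma~\ref{lem:compare}.
\end{proof}

\subsection{The algorithm and its running time in the Turing model}\label{sec:alg}

Given a max/minPPS and an integer $m\ge1$, fix $\gamma=2^{-4|P|}$ and
$\eta=2^{-m-2}\le1/8$. First delete the variables with $u_i=1$, using
Lemma~\ref{lem:delete}. Then proceed as follows, stopping if no variables
remain.
\begin{enumerate}
\item Set $y:=\one$.
\item Compute $z:=I(y)$.
\item If $z_i<\gamma$ for some $i$, delete that variable with the value $0$,
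and go to step 1.
\item If $y\le(1+\eta)z$, stop.
\item Round each coordinate of $z$ up to a multiple of $\gamma\eta^2$, let $y$
be the result, and go to step 2.
\end{enumerate}
The output is $\one-z$, where $z$ is extended by the values of the deleted
variables.

\begin{theorem}\label{thm:main}
For any maxPPS or minPPS $x=P(x)$ with LFP $q^*$, and any integer $m\ge1$, a
rational vector $v$ with $\|q^*-v\|_\infty\le2^{-m}$ can be computed in time
polynomial in $|P|$ and $m$, in the Turing model.
\end{theorem}
\begin{proof}
In step 5 we have $z\ge\gamma\one$. If $z\le y$, then, because the coordinates
of $y$ are themselves multiples of $\gamma\eta^2$, the rounded vector $y'$
satisfies
\begin{equation}\label{eq:round}
\gamma\one\le z\le y'\le y\qquad\mbox{and}\qquad y'\le(1+\eta^2)z .
\end{equation}
So Proposition~\ref{prop:step} applies throughout. In step 3 we have
$u_i\le z_i<\gamma$, so $u_i=0$ by Lemma~\ref{lem:gap}, and the deletion is
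correct. When we stop in step 4, Lemma~\ref{lem:cert} gives
$(1-\eta^2)z\le u\le z$. Thus the output has error at most $\eta^2\le2^{-m}$.

There are at most $n$ deletions, so it remains to count the iterations between
two visits to step 1. For an iteration that passes step 3, put
$\beta=\max_i(y_i/z_i)-1$. Suppose that it reaches step 5, so that
$\beta>\eta$.
\begin{itemize}
\item If $\beta>1/8$, then for some $i$, by (\ref{eq:round}),
\[
y'_i\le\tfrac{65}{64}z_i<\tfrac{65}{64}\cdot\tfrac89\,y_i<0.91\,y_i .
\]
Since $y$ never increases and stays in $[\gamma,1]^n$, this happens $O(n|P|)$
times.
\item If $\beta\le1/8$, then by Lemma~\ref{lem:cert} the next iterate
$z'=I(y')$ satisfies $z'\ge u\ge(1-\beta^2)z$. By (\ref{eq:round}),
\[
y'\le\frac{1+\beta^2}{1-\beta^2}\,z'\le(1+3\beta^2)z' .
\]
So from now on each iteration replaces $3\beta\le3/8$ by at most its square.
Within $\lceil\log_2(m+2)\rceil$ further iterations we either delete a
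variable or reach $\beta\le\eta$.
\end{itemize}
In total we solve $O(n^2|P|+n\log m)$ LPs. Each has at most $n$ variables,
$O(n)$ constraints, and coefficients of $O(|P|+m)$ bits, so each takes
polynomial time.
\end{proof}

When the algorithm stops, every remaining variable has $0<u_i<1$. So it also
determines exactly which coordinates of $q^*$ equal $0$ and which equal $1$.

\section{From values to $\epsilon$-optimal policies in P-time}

A {\bf policy} $\sigma$ selects one argument of every max or min. Let
$q^*_\sigma$ be the LFP of the resulting system. The policy is
{\bf $\epsilon$-optimal} if $\|q^*_\sigma-q^*\|_\infty\le\epsilon$. A policy
for the SNF of a system induces a policy for the original system, with the
same values on the original variables, so we may again assume SNF.

The following lemma says that any one choice can be fixed without loss. By
induction it implies that optimal policies exist, which was first proved in
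\cite{EY15}.

\begin{lemma}\label{lem:fix}
Let row $i$ of $F$ have form M, with arguments $z_j$ and $z_k$. Let $u'$ and
$u''$ be the greatest fixed points of the systems obtained by replacing this
row by $z_j$ and by $z_k$, respectively. Then $u=u'$ or $u=u''$.
\end{lemma}
\begin{proof}
Suppose $F_i(z)=\max\{z_j,z_k\}$. Then $u',u''\le u$ by Tarski's theorem.
Moreover $u$ is a fixed point of one of the two new systems, so $u\le u'$ or
$u\le u''$.

Suppose $F_i(z)=\min\{z_j,z_k\}$. Then $u\le u',u''$. By symmetry assume that
$u''_i=tu'_i$ for some $t\in[0,1]$, and put $w=\max\{tu',u''\}$. In every row
$l\ne i$, both $tu'$ and $u''$ satisfy $z_l\le F_l(z)$, the former by
(\ref{eq:scale}). By monotonicity so does $w$. In row $i$ we have
$w_i=tu'_j\le w_j$ and $w_i=u''_k\le w_k$. So $w$ is a subsolution, and
$u''\le w\le u$.
\end{proof}

\begin{theorem}
For any max/minPPS $x=P(x)$ and any rational $\epsilon\in(0,1)$, an
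$\epsilon$-optimal policy can be computed in time polynomial in $|P|$ and
$\log(1/\epsilon)$.
\end{theorem}
\begin{proof}
Treat the rows of form M one at a time. For each of the two ways to fix the
current row, use Theorem~\ref{thm:main} to estimate the sum of the coordinates
of the resulting LFP within $\epsilon/(2n)$. Keep the choice with the larger
estimate for a maxPPS, and the one with the smaller estimate for a minPPS.

By Lemma~\ref{lem:fix} one of the two choices leaves the LFP unchanged, so our
choice worsens the sum by at most $\epsilon/n$. The final policy $\sigma$
therefore worsens it by at most $\epsilon$. By Tarski's theorem,
$q^*_\sigma\le q^*$ for a maxPPS and $q^*_\sigma\ge q^*$ for a minPPS. Hence
$\|q^*_\sigma-q^*\|_\infty\le|\sum_i(q^*_\sigma-q^*)_i|\le\epsilon$.
\end{proof}

\appendix

\section{The linear bound on the number of iterations}

We derive Theorem 3.21 of \cite{ESYmdp}, restated in survival coordinates. Let
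$J(y)$ be the optimum of the LP in Definition~\ref{def:I} with the bounds
$0\le z\le y$, respectively $0\le z$, omitted. This is the operator used in
\cite{ESYmdp}. As before, an optimum is the greatest, respectively least,
feasible point.

\begin{theorem}
Consider a max/minPPS with $0<u<\one$, and let $h=m+2+4|P|$. Put
$y^{(0)}=\one$, and obtain $y^{(r+1)}$ by rounding $\min\{\one,J(y^{(r)})\}$
up to multiples of $2^{-h}$. Then all the iterates are defined and satisfy
$u\le y^{(r)}\le\one$, and $\|y^{(h)}-u\|_\infty\le2^{-m}$.
\end{theorem}
\begin{proof}
Let $u\le y\le\one$ and $e:=y-u\le\lambda u$, where $\lambda>0$. We claim that
$J(y)$ exists and that $u\le J(y)\le(1+\lambda/2)u$. For $\mu\ge\lambda/2$ and
$w=(1+\mu)u$, the difference $F^y_i(w)-w_i$ equals $0$ in form M, equals
$-\mu b_i$ in form L, and in form Q equals
\[
e_je_k-\mu(e_ju_k+u_je_k+u_ju_k)\le-\mu u_ju_k<0 .
\]

For a minPPS, it follows that $(1+\lambda/2)u$ is feasible. The feasible region
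is convex, and by Lemma~\ref{lem:compare} its nonnegative points lie above
$u>0$. So it does not meet the boundary of the orthant, and all its points lie
above $u$. This gives the claim.

For a maxPPS, $u$ is feasible, so it suffices to show that every feasible $z$
lies below $(1+\lambda/2)u$. Otherwise take the least $\mu>\lambda/2$ with
$z\le w$, and let $T=\{i:z_i=w_i\}\neq\emptyset$. For $i\in T$, equality holds
throughout $z_i\le F^y_i(z)\le F^y_i(w)\le w_i$. So either row $i$ has form L,
with $b_i=0$ and all its variables in $T$, or it has form M and every argument
$j$ with $u_j=u_i$ lies in $T$. Multiplying the coordinates of $u$ in $T$ by
$1+\delta$, for small $\delta>0$, then gives a subsolution. This contradiction
proves the claim.

By Lemma~\ref{lem:gap} and induction, $u\le y^{(r)}\le(1+\lambda_r)u$, where
$\lambda_0=1/\gamma$ and $\lambda_{r+1}=\lambda_r/2+2^{-h}/\gamma$. Finally,
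$\lambda_h\le3\cdot2^{-h}/\gamma\le2^{-m}$.
\end{proof}

\end{document}
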